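\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\vote}{\mathsf{vote}}
\newcommand{\win}{\mathsf{win}}
\newcommand{\loss}{\mathsf{loss}}
\newcommand{\wt}{\mathsf{wt}}
\newtheorem{new-claim}{Claim}

\begin{document}
\title{Semi-popular Matchings in Polynomial Time\\ and the Limits of Winning More Than Half}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
A matching in a graph with preference lists is {\em popular} if no matching defeats it in a head-to-head election among the nodes. In non-bipartite graphs it is NP-hard to decide if a popular matching exists. A matching is {\em semi-popular} if at most half of all matchings defeat it. Semi-popular matchings always exist, but only approximation schemes were known for finding one.

We give a randomized polynomial time algorithm that finds a semi-popular matching in any graph. It allows ties, parallel edges, and weighted voters, and its output wins strictly more elections than it loses. We then ask how far beyond one half it is possible to go.
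\begin{itemize}
\item In this generality, one half is the limit: for every $\varepsilon>0$, it is NP-hard to distinguish instances where some matching loses at most an $\varepsilon$ fraction of its elections from those where every matching loses at least a $1/2-\varepsilon$ fraction.
\item In the classical roommates problem, with $n$ nodes and complete strict lists, we find deterministically a matching that wins all but an $e^{-\Omega(\sqrt n)}$ fraction of its elections. This is optimal up to the constant in the exponent.
\end{itemize}
\end{abstract}

\section{Introduction}
\label{intro}

In the roommates problem of Gale and Shapley~\cite{GS62}, the nodes of a graph rank their neighbors and have to be matched in pairs. When the graph is bipartite there is always a stable matching. In other graphs there may be none, and one has to look for a weaker requirement that still respects the preferences.

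Popularity, introduced by G\"ardenfors~\cite{Gar75}, is such a requirement. In an election between two matchings, each node votes for the one that gives it the better partner. A matching is {\em popular} if it loses no election, i.e., it is a weak Condorcet winner. With strict preferences every stable matching is popular, and some instances without a stable matching have a popular one. However, Faenza, Kavitha, Powers, and Zhang~\cite{FKPZ19} and Gupta, Misra, Saurabh, and Zehavi~\cite{GMSZ19} proved that deciding whether a popular matching exists is NP-hard. The authors of~\cite{FKPZ19} went on to ask what remains tractable in {\em all} graphs, and they identified the strongly dominant matchings. Like stable matchings, these can be found efficiently when they exist, but they need not exist.

To get a solution in every instance, Kavitha~\cite{Kav20} proposed to allow a matching to lose some of its elections. Let $\win(M)$ be the fraction of all matchings that $M$ defeats, and let $\loss(M)$ be the fraction that defeat $M$. The matching $M$ is {\em semi-popular} if $\loss(M)\le 1/2$, and it is a {\em weak Copeland winner}~\cite{KV23} if $\loss(M)\le\win(M)$. Both kinds of matchings exist by an averaging argument. Sampling turns this argument into an algorithm that meets either condition up to an additive error $\varepsilon$, in time polynomial in the input size and $1/\varepsilon$~\cite{Kav20,KV23}. Since there are exponentially many matchings, the error cannot be removed simply by choosing $\varepsilon$ small enough. The complexity of the exact problem was left open.

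\smallskip

\noindent{\bf Our Contribution.}
We show that the exact problem can be solved in randomized polynomial time. This holds with ties, parallel edges, and weighted voters (see Section~\ref{prelims} for the model).

\begin{theorem}
\label{thm:main}
There is a randomized algorithm that, given an instance with $m\ge1$ edges and $\delta\in(0,1)$, runs in time polynomial in the input size and $\log(1/\delta)$, and with probability at least $1-\delta$ returns a matching $M$ with
\[\win(M)-\loss(M)\ \ge\ \frac{1}{64\,m^7}.\]
In particular, $M$ is semi-popular and a weak Copeland winner.
\end{theorem}

The reason is structural: the averaging bound is never close to tight. Adding an edge to a matching cannot hurt it in any election. We show that, with inverse polynomial probability, a single edge changes the result of the election between two random matchings. All these changes go in the same direction, so they cannot cancel. We have not tried to optimize the exponent of $m$.

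Our second result shows that the constant $1/2$ cannot be improved in this model, even when there is a matching that loses almost no elections.

\begin{theorem}
\label{thm:hard}
Fix $\varepsilon\in(0,1/4)$. Given an instance with unit weights, ties, and parallel edges, it is NP-hard to distinguish between the following cases:
(i)~some matching $M$ has $\loss(M)\le\varepsilon$;
(ii)~every matching $M$ has $\loss(M)\ge 1/2-\varepsilon$.
\end{theorem}

Thus, for maximizing the number of elections that are not lost, $1/2$ is the best approximation factor unless NP $\subseteq$ BPP. The answer is very different in the original roommates problem, where preference lists are complete and strict. Deciding if there is a popular matching remains NP-hard there~\cite{CK21}, yet one can always win nearly every election.

\begin{theorem}
\label{thm:complete}
Consider instances on the complete graph $K_n$ with strict preferences and unit weights.
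\begin{enumerate}
\item There are constants $c>0$ and $n_0$ and a deterministic polynomial time algorithm that, for $n\ge n_0$, returns a matching $M$ with $\win(M)\ge 1-e^{-c\sqrt n}$.
\item For every odd $n\ge3$, there is an instance where every matching $M$ has $\loss(M)\ge e^{-\sqrt n}/(2n^3)$.
\end{enumerate}
\end{theorem}

With exhaustive search for $n<n_0$, this also finds a semi-popular matching deterministically when lists are complete and strict. We do not know how to derandomize Theorem~\ref{thm:main} in general. We also do not determine the best guarantee for simple graphs with strict but incomplete lists, to which Theorem~\ref{thm:main} applies while the other two theorems do not.

\smallskip

\noindent{\bf Background and Related results.}
The closest earlier results are the approximation schemes of Kavitha~\cite{Kav20} and Kavitha and Vaish~\cite{KV23}. The algorithm in Theorem~\ref{thm:main} follows their approach of holding elections among sampled matchings; what is new is the proof that polynomially many samples give an exact solution. It was also shown in~\cite{KV23} that finding a matching that maximizes $\win(M)-\loss(M)$ is NP-hard. In the one-sided assignment model, Brandt et al.~\cite{BCDLS26} showed that serial dictatorships find semi-popular assignments.

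There are other ways to cope with the non-existence of popular matchings. Popular lotteries over matchings always exist~\cite{KMN11}. With strict preferences, one can find a matching that is never outvoted by more than a factor of $O(\log n)$, and this bound is tight~\cite{HK13}. One can also ask for a small set of matchings that is collectively undefeated~\cite{CLNTVV25}.

Our proofs use several known techniques. The path between two matchings in Section~\ref{sec:algo} and its encoding are a variant of the canonical paths of Jerrum and Sinclair~\cite{JS89}. The use of monotonicity to prevent cancellation is the idea behind the Margulis--Russo formula. The concentration bound in Section~\ref{sec:complete} is proved by the method of bounded size-bias couplings~\cite{AB15,GG11}.

\smallskip

\noindent{\bf Organization of the paper.}
Section~\ref{prelims} describes the model and the results that we quote. Theorem~\ref{thm:main} is proved in Section~\ref{sec:algo}. The gadgets for Theorem~\ref{thm:hard} are constructed and analyzed in Section~\ref{sec:hardness}. Section~\ref{sec:complete} deals with complete strict lists.

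\section{Preliminaries}
\label{prelims}

\subsection{Definitions}

An instance consists of a loopless graph $G=(V,E)$ with $n$ nodes and $m$ edges, where every node ranks its incident edges, possibly with ties. Every node strictly prefers any edge to being unmatched. Parallel edges are allowed; they represent different contracts between the same two nodes. Each node $v$ has a positive rational weight $w_v$. Outside Section~\ref{sec:algo}, all weights are~1.

Let $\cM$ be the set of all matchings in $G$, including the empty one, and let $\mu=|\cM|$. We write $M(v)$ for the edge of $M$ at $v$, with $M(v)=\emptyset$ if $v$ is unmatched. Let $\vote_v(e,e')$ be $1$ if $v$ prefers $e$ to $e'$, let it be $-1$ if $v$ prefers $e'$ to $e$, and let it be $0$ otherwise. The margin of $M$ over $N$ is
\[\Delta(M,N)=\sum_{v\in V}w_v\cdot\vote_v(M(v),N(v))=-\Delta(N,M),\]
and $M$ {\em defeats} $N$ if $\Delta(M,N)>0$.

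\begin{definition}
Let $f(M,N)\in\{-1,0,1\}$ be the sign of $\Delta(M,N)$. The {\em score} of $M$ is
\[s(M)\ =\ \frac1\mu\sum_{N\in\cM}f(M,N)\ =\ \win(M)-\loss(M).\]
\end{definition}

Since $f$ is antisymmetric, $\sum_M s(M)=0$. We write $M+e$ for $M\cup\{e\}$, and we use this notation only when both endpoints of $e$ are unmatched in $M$. Passing from $M$ to $M+e$ improves two nodes and affects no other node, so
\begin{equation}
\label{eq:mono}
\Delta(M+e,N)\ \ge\ \Delta(M,N)\qquad\text{for every } N\in\cM.
\end{equation}

\subsection{Sampling and stable allocations}

The following result is used in Section~\ref{sec:algo}. It covers parallel edges, since their multiplicities act as polynomially bounded edge weights.

\begin{theorem}[\cite{JS89}]
\label{thm:JS}
Given $G$ and $\eta\in(0,1)$, one can sample a matching whose distribution is within total variation distance $\eta$ of the uniform distribution on $\cM$, in time polynomial in $n$, $m$, and $\log(1/\eta)$.
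\end{theorem}

The next two results are used in Section~\ref{sec:complete}. The first is the existence of a stable allocation with node capacities $b$ and edge capacities~1. The second is the constructive form of Vizing's theorem.

\begin{theorem}[\cite{BF10}]
\label{thm:allocation}
Given a graph with strict preferences and an integer $1\le b\le n$, one can find in polynomial time a vector $z\in[0,1]^E$ such that $\sum_{e\ni v}z_e\le b$ for every node $v$, and every edge $e$ with $z_e<1$ has an endpoint $v$ with
\[\sum_{e'\ni v:\ e'\succeq_v e}z_{e'}\ =\ b.\]
\end{theorem}

\begin{theorem}[\cite{MG92}]
\label{thm:vizing}
The edges of a simple graph of maximum degree at most $b$ can be partitioned into $b+1$ matchings in polynomial time.
\end{theorem}

\section{Finding a semi-popular matching}
\label{sec:algo}

In this section we prove Theorem~\ref{thm:main}. Set $\gamma=1/(8m^7)$, and let
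\[k_1=\left\lceil\frac4\gamma\ln\frac4\delta\right\rceil,\qquad k_2=\left\lceil\frac{512}{\gamma^2}\ln\frac{8k_1}{\delta}\right\rceil.\]
The algorithm is as follows.
\begin{enumerate}
\item Sample independent matchings $M_1,\dots,M_{k_1}$ and $N_1,\dots,N_{k_2}$ using Theorem~\ref{thm:JS} with $\eta=\delta/(2k_1+2k_2)$.
\item For each $i$, compute $\hat s_i=\frac1{k_2}\sum_{j=1}^{k_2}f(M_i,N_j)$.
\item Return a matching $M_i$ with the largest $\hat s_i$.
\end{enumerate}

Its correctness rests on the following theorem, which says that the scores cannot all be close to their mean.

\begin{theorem}
\label{thm:spread}
In every instance with $m\ge1$ edges, $\frac1\mu\sum_{M\in\cM}|s(M)|\ge\gamma$.
\end{theorem}

\subsection{Correctness of the algorithm}

Suppose first that the samples are exactly uniform. Let $M$ be uniform in $\cM$. Since $\Ex[s(M)]=0$, Theorem~\ref{thm:spread} gives $\Ex[\max\{s(M),0\}]\ge\gamma/2$. As $s(M)\le1$, it follows that $\Pr[s(M)\ge\gamma/4]\ge\gamma/4$. So, except with probability at most $\delta/4$, some $M_i$ has score at least $\gamma/4$.

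By Hoeffding's inequality, for each $i$,
\[\Pr\big[\,|\hat s_i-s(M_i)|>\gamma/16\,\big]\ \le\ 2e^{-k_2\gamma^2/512}\ \le\ \frac{\delta}{4k_1}.\]
Hence, with probability at least $1-\delta/2$, the returned matching has score at least $\gamma/4-2\cdot\gamma/16=1/(64m^7)$. Using approximate samples changes this probability by at most $(k_1+k_2)\eta=\delta/2$. Thus Theorem~\ref{thm:main} follows from Theorem~\ref{thm:spread}.

\subsection{Proof of Theorem~\ref{thm:spread}}

Call an ordered pair $(M,N)\in\cM^2$ {\em decisive} if $f(M,N)\ne0$.

\begin{lemma}
\label{lem:decisive}
There are at least $\mu^2/(4m^4)$ decisive pairs.
\end{lemma}
\begin{proof}
Fix an edge $e$ with endpoints $u,v$, and let $\cM_0$ be the set of matchings that leave both $u$ and $v$ unmatched. Deleting the edges at $u$ and $v$ maps $\cM$ to $\cM_0$. There are at most $1+m+\binom m2\le2m^2$ possibilities for the deleted set, so $|\cM_0|\ge\mu/(2m^2)$.

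For $M,N\in\cM_0$, we have $\Delta(M+e,N)=\Delta(M,N)+w_u+w_v$. So at least one of $(M,N)$ and $(M+e,N)$ is decisive. Different choices of $(M,N)\in\cM_0^2$ give different pairs, hence there are at least $|\cM_0|^2$ decisive pairs. \qed
\end{proof}

A {\em triple} $(A,B,e)$ consists of two matchings $A,B$ and an edge $e$ whose endpoints are unmatched in $A$. Its {\em influence} is
\[\pi(A,B,e)\ =\ f(A+e,B)-f(A,B),\]
which is non-negative by~\eqref{eq:mono}. Let $I$ be the total influence of all triples.

\begin{lemma}
\label{lem:upper}
$I\le m\mu\sum_{M\in\cM}|s(M)|$.
\end{lemma}
\begin{proof}
Summing over $B$ first gives $I=\mu\sum_{(A,e)}\big(s(A+e)-s(A)\big)$. For a fixed edge $e$, a matching occurs at most once in this sum: it can occur as $A+e$ only if it contains $e$, and as $A$ only if it does not. So each matching occurs at most $m$ times. \qed
\end{proof}

\begin{lemma}
\label{lem:lower}
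The number of decisive pairs is at most $2m^2I$.
\end{lemma}
\begin{proof}
We transform each decisive pair $(M,N)$ into $(N,M)$ by a sequence of steps, each of which changes one of the two matchings by one edge. The edges of $M\cap N$ stay in both matchings throughout. Every edge of the symmetric difference $M\oplus N$ is first {\em lifted}, i.e., removed from its matching, and later {\em dropped}, i.e., inserted into the other matching. In between, we say that it is {\em in the air}.

The components of $M\oplus N$ are alternating paths and even cycles (possibly of length~2). Order the components, and list the edges of each one as $e_1,\dots,e_\ell$ along the path or cycle, by any rule that depends only on the set $M\oplus N$. We process the components in this order, as follows.
\begin{itemize}
\item Lift $e_\ell$.
\item For $j=1,\dots,\ell-1$: lift $e_j$ and then $e_{j+1}$, skipping any that has already been lifted; then drop $e_j$.
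\item Drop $e_\ell$.
\end{itemize}
When an edge is dropped, each of its neighbors in the component is either in the air or has already been dropped. In the latter case the neighbor was dropped into the opposite matching, because the component is alternating. Hence we have a pair of matchings at all times. Moreover, at most three edges are in the air at any time, and they lie in the same component.

A step that lifts or drops $e$ moves between $(A,B)$ and $(A+e,B)$, or between $(B,A)$ and $(B,A+e)$, for some triple $(A,B,e)$. We say that the step {\em uses} this triple. By antisymmetry and~\eqref{eq:mono}, the step changes the value of $f$ by exactly $\pi(A,B,e)$ in absolute value. Since $|f(M,N)-f(N,M)|=2$, the triples used by the steps for $(M,N)$ have total influence at least~2.

\begin{new-claim}
\label{cl:encode}
Over all decisive pairs, each triple is used by at most $4m^2$ steps.
\end{new-claim}

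To prove the claim, suppose that besides $(A,B,e)$ we are told:
\begin{enumerate}
\item whether the step changes the first or the second matching;
\item whether $e$ is being lifted or dropped;
\item the set $F$ of edges other than $e$ that are in the air.
\end{enumerate}
As $F$ consists of at most two of the other $m-1$ edges, there are at most $4\big(1+\binom m2\big)\le4m^2$ possible answers. These answers determine $(M,N)$ and the step. Indeed, $M\cap N=A\cap B$ and $M\oplus N=(A\oplus B)\cup F\cup\{e\}$. The set $M\oplus N$ determines the order of all lifts and drops, and item~2 locates the current step in this order. So we know which edges of $A\oplus B$ have already changed sides, and by item~1 we know the original matching of each edge of $A\oplus B$. Items~1 and~2 give the original matching of $e$. Finally, the edges of $F$ lie in the component of $e$, so their original matchings are determined by alternation. This proves Claim~\ref{cl:encode}.

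Summing over all decisive pairs, twice their number is at most $4m^2I$. \qed
\end{proof}

Lemmas~\ref{lem:decisive}, \ref{lem:lower}, and~\ref{lem:upper} give
\[\frac{\mu^2}{4m^4}\ \le\ 2m^2I\ \le\ 2m^3\mu\sum_{M\in\cM}|s(M)|.\]
This finishes the proof of Theorem~\ref{thm:spread}.

\section{Hardness of going beyond one half}
\label{sec:hardness}

We now prove Theorem~\ref{thm:hard}. The reduction is from {\em multiple choice matching}: given a graph $Q$ whose edges are partitioned into classes of size 1 or~2, decide if $Q$ has a perfect matching with at most one edge from each class. This problem is NP-complete~\cite{IRT78} (see also~\cite[problem GT55]{GJ79}). We call such a perfect matching a {\em solution} of $Q$.

We first build a simple graph $G_0$ whose nodes are partitioned into gadgets. Edges within a gadget are {\em heavy} and edges between gadgets are {\em light}.

\medskip

\noindent{\em Triangles.}
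For each node $x$ of $Q$ there is a triangle on $x_0,x_1,x_2$. The node $x_0$ is its {\em port}, and it is the only node of the triangle with light edges. The preferences are
\[x_0\colon\ x_1\succ\cdots\succ x_2\qquad\quad x_1\colon\ x_2\succ x_0\qquad\quad x_2\colon\ x_0\succ x_1,\]
where ``$\cdots$'' stands for the neighbors of $x_0$ in other gadgets, in any order.

\medskip

\noindent{\em Classes of size 1.}
For a class $\{xy\}$ there is a gadget with a single heavy edge $aa'$. The preferences are $a\colon a'\succ x_0$ and $a'\colon a\succ y_0$.

\medskip

\noindent{\em Classes of size 2.}
For a class $\{xy,x'y'\}$ there are three gadgets: a hexagon $v_1v_2\cdots v_6$ and two single heavy edges $a_1b_1$ and $a_4b_4$. The preferences are as follows, where $\sim$ denotes a tie.
\begin{align*}
&v_1\colon\ v_2\succ a_1\succ v_6 && v_2\colon\ v_3\succ v_1 && v_3\colon\ v_4\succ v_2\succ x'_0\\
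&v_4\colon\ v_5\succ a_4\succ v_3 && v_5\colon\ v_6\succ v_4 && v_6\colon\ v_1\succ v_5\succ y'_0\\
&a_1\colon\ b_1\sim v_1 && b_1\colon\ a_1\succ x_0\\
&a_4\colon\ b_4\sim v_4 && b_4\colon\ a_4\succ y_0
\end{align*}
So the edge $xy$ of $Q$ is routed through $v_1,v_4$ and the edge $x'y'$ through $v_3,v_6$. We call the gadgets other than triangles {\em even}. Note that every light edge has an endpoint in an even gadget.

\subsection{Elections against regular matchings}

A matching of $G_0$ is {\em regular} if it contains a maximum matching of every gadget. A regular matching covers all even gadgets with heavy edges, so it has no light edge. Thus a uniformly random regular matching $N$ picks a uniformly random maximum matching in each gadget, independently.

Fix any matching $M$ of $G_0$. For a gadget $g$, let $D_g=\sum_{v\in g}\vote_v(M(v),N(v))$. The variables $D_g$ are independent, and $\Delta(M,N)=\sum_gD_g$.

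\begin{lemma}
\label{lem:mean}
Suppose $M$ leaves $p$ nodes of even gadgets unmatched, and $q$ triangles contain no heavy edge of $M$. Then $\Ex[\Delta(M,N)]=-p-2q$.
\end{lemma}
\begin{proof}
In a triangle, the expected vote of a node is $2/3$ if $M$ gives it its top choice, $1/3$ if $M$ gives it a light edge, $0$ if $M$ gives it its last choice, and $-2/3$ if it is unmatched. So a triangle whose port has no light edge in $M$ contributes $0$ if it contains a heavy edge of $M$, and $-2$ otherwise. If the port has a light edge in $M$, then these values become $1$ and $-1$. Thus the triangles contribute $r-2q$ in total, where $r$ is the number of light edges of $M$ at ports.

Now consider the nodes of even gadgets. An unmatched node votes $-1$. A node matched to a port has its last choice and also votes $-1$. The endpoints of a hexagon edge of $M$ have expected votes $1/2$ and $-1/2$. The endpoints of any other heavy edge of $M$, and those of an edge $a_1v_1$ or $a_4v_4$ of $M$, have expected vote~$0$. So the even gadgets contribute $-p-r$. \qed
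\end{proof}

\begin{lemma}
\label{lem:solution}
The graph $Q$ has a solution if and only if $G_0$ has a matching $M$ such that $\Ex[\Delta(M,N)]=0$ and every $D_g$ is constant.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mean}, we may restrict attention to matchings $M$ with $p=q=0$. We determine when each $D_g$ is constant.
\begin{itemize}
\item If $g$ is a single heavy edge, then $D_g$ is always constant. Since $p=0$, either both or none of its nodes have light edges in $M$.

\item Let $g$ be a triangle. If its port has no light edge in $M$, then $D_g$ takes the values $-1,0,1$. Otherwise $x_1x_2\in M$, and $D_g=1$ for each of the three choices of $N$.

\item Let $g$ be a hexagon. For a node $v$ of $g$, let $h_v$ be its vote for $M(v)$ against its worse hexagon edge, minus its vote for $M(v)$ against its better hexagon edge. If $M(v)$ is heavy then $h_v=1$. If $M(v)$ is light then $h_v=2$ for $v\in\{v_1,v_4\}$, and $h_v=0$ for $v\in\{v_3,v_6\}$.

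One perfect matching of $g$ gives the better hexagon edge to $v_1,v_3,v_5$, and the other gives it to $v_2,v_4,v_6$. So $D_g$ is constant if and only if $h_{v_1}+h_{v_3}+h_{v_5}=h_{v_2}+h_{v_4}+h_{v_6}$. A heavy edge of $M$ contributes 1 to both sides. Hence $D_g$ is constant if and only if both or none of $v_1,v_4$ have light edges in $M$.
\end{itemize}

Suppose every $D_g$ is constant. In a hexagon, the heavy edges of $M$ cover equally many nodes of odd and even index. So both or none of $v_3,v_6$ have light edges in $M$. Moreover, $v_1,v_3,v_4,v_6$ cannot all have light edges in $M$, since $v_2$ would then be unmatched. Each edge of $Q$ corresponds to two light edges at ports, and we have shown that $M$ contains both or none of them. Select the edges of $Q$ for which $M$ contains both. At most one edge of each class is selected, and every port has exactly one light edge in $M$. Thus the selected edges form a solution.

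Conversely, given a solution, put $x_1x_2$ in $M$ for every node $x$ of $Q$. For a class of size~1, add $ax_0,a'y_0$ if its edge is in the solution, and $aa'$ otherwise. For a class $\{xy,x'y'\}$, add:
\begin{itemize}
\item $x_0b_1,\ a_1v_1,\ v_2v_3,\ v_5v_6,\ v_4a_4,\ b_4y_0$ if $xy$ is in the solution;
\item $x'_0v_3,\ y'_0v_6,\ v_1v_2,\ v_4v_5,\ a_1b_1,\ a_4b_4$ if $x'y'$ is in the solution;
\item $v_1v_2,\ v_3v_4,\ v_5v_6,\ a_1b_1,\ a_4b_4$ otherwise.
\end{itemize}
This is a matching with $p=q=0$, and every $D_g$ is constant by the cases above. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

Let $G_1$ consist of $R=\lceil(72/\varepsilon)^2\rceil$ disjoint copies of $G_0$, and let $n$ be its number of nodes. Note that $1/n\le1/R\le\varepsilon/2$. The instance $G$ is obtained from $G_1$ by replacing every heavy edge with $K=n^8$ parallel edges, which are tied at both endpoints.

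Each matching of $G$ projects to a matching of $G_1$, and the result of an election depends only on the projections. A uniformly random matching of $G$ projects to a matching $N$ of $G_1$ with probability proportional to $K^{h(N)}$, where $h(N)$ is the number of heavy edges in $N$.

\begin{new-claim}
\label{cl:regular}
The matching $N$ is regular with probability at least $1-1/n$.
\end{new-claim}
\begin{proof}
Fix a gadget $g$ and a maximum matching of $g$. If $N$ does not contain any maximum matching of $g$, delete all edges of $N$ that touch $g$ and insert the fixed one. This increases $h(N)$ by at least~1. As $g$ has at most 6 nodes, this map is at most $n^6$-to-one. So the event has probability at most $n^6/K=1/n^2$, and there are at most $n$ gadgets. \hfill$\lozenge$
\end{proof}

Conditioned on being regular, $N$ is a uniformly random regular matching. Suppose $Q$ has a solution. Use the matching from Lemma~\ref{lem:solution} in every copy. The resulting matching $M$ ties with every regular matching, so $\loss(M)\le1/n\le\varepsilon$.

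Suppose $Q$ has no solution. Let $M$ be any matching, and condition on $N$ being regular. Let $\sigma^2$ be the variance of $\Delta(M,N)=\sum_gD_g$. By Lemmas~\ref{lem:mean} and~\ref{lem:solution}, each copy of $G_0$ contributes at most $0$ to the mean, and it either contributes at most $-1$ or contains a non-constant $D_g$. A non-constant integer-valued function of two or three equally likely outcomes has variance at least $2/9$. There are two cases.

\smallskip
\noindent{\bf Case 1.} Suppose $\sigma^2<R/9$. Then fewer than $R/2$ copies contain a non-constant $D_g$, so the mean is at most $-R/2$. By Chebyshev's inequality, $\Pr[\Delta(M,N)\ge0]\le4/(9R)<1/2$.

\smallskip
\noindent{\bf Case 2.} Suppose $\sigma^2\ge R/9$. Since $|D_g-\Ex D_g|\le12$, the third absolute central moments of the $D_g$ sum to at most $12\sigma^2$. The mean is at most~$0$, so the Berry--Esseen theorem gives
\[\Pr[\Delta(M,N)<0]\ \ge\ \frac12-\frac{12}{\sigma}\ \ge\ \frac12-\frac{36}{\sqrt R}\ \ge\ \frac12-\frac\varepsilon2.\]

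In both cases, Claim~\ref{cl:regular} yields $\loss(M)\ge1/2-\varepsilon/2-1/n\ge1/2-\varepsilon$. This proves Theorem~\ref{thm:hard}.

\section{Complete preference lists}
\label{sec:complete}

In this section $G=K_n$, preferences are strict, and we prove Theorem~\ref{thm:complete}. Until Section~\ref{sec:lb}, we assume that $n$ is sufficiently large.

A random matching of $K_n$ leaves about $\sqrt n$ nodes unmatched. These nodes vote against it, but the votes of the other nodes can fluctuate by about $\sqrt n$ as well. To control the fluctuation, we find a sparse subgraph $H$ such that every edge outside $H$ has an endpoint that prefers all its edges in $H$. We then choose our matching within $H$, and only the $O(\sqrt n)$ edges that the random matching has in $H$ remain to be analyzed.

\subsection{The algorithm}

Let $b=\lceil24\sqrt n\rceil$.
\begin{enumerate}
\item Compute $z$ as in Theorem~\ref{thm:allocation}. Let $H=\{e:z_e=1\}$, let $S$ be the set of nodes $v$ with $\sum_{e\ni v}z_e=b$, and let $U=V\setminus S$.
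\item Partition $H$ into matchings $M_1,\dots,M_{b+1}$ using Theorem~\ref{thm:vizing}.
\item Return a matching $M$ among these that maximizes
\[\Phi(M)\ =\ \frac{1}{n-1}\sum_{e\in H}\wt_M(e)\ -\ 2\rho(M).\]
\end{enumerate}
Here $\rho(M)$ is the number of nodes of $S$ left unmatched in $M$, and for $e=uv$ we set $\wt_M(e)=\vote_u(M(u),e)+\vote_v(M(v),e)\in[-2,2]$.

Let $d_v$ be the degree of $v$ in $H$.

\begin{lemma}
\label{lem:H}
The following properties hold.
\begin{enumerate}
\item Every edge $e\notin H$ has an endpoint in $S$ that prefers each of its edges in $H$ to~$e$.
\item $|U|\le b$.
\item $\sum_{v\in S}(b+1-d_v)\le3n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e\notin H$, and let $v$ be the endpoint given by Theorem~\ref{thm:allocation}. Then $v\in S$, and $z$ vanishes on all edges that $v$ ranks below $e$. This proves part~1. In particular, all edges within $U$ are in $H$. So $|U|-1\le\sum_{e\ni u}z_e<b$ for any $u\in U$, which proves part~2.

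If $0<z_e<1$, then $e$ is the worst edge in the support of $z$ at one of its endpoints. So there are at most $n$ such edges, and $\sum_{v\in S}(b-d_v)\le2n$. Part~3 follows. \qed
\end{proof}

\begin{lemma}
\label{lem:average}
The returned matching satisfies $\Phi(M)\ge-\sqrt n/4-600$.
\end{lemma}
\begin{proof}
We average over $M_1,\dots,M_{b+1}$. A node $v$ is unmatched in $b+1-d_v$ of these matchings. So the average of $\rho(M_i)$ is at most $3n/(b+1)\le\sqrt n/8$.

Consider $\sum_i\sum_{e\in H,\,e\ni v}\vote_v(M_i(v),e)$ for a fixed node $v$. Each edge of $H$ at $v$ occurs exactly once as $M_i(v)$, so the terms where $v$ is matched cancel by antisymmetry. The other terms sum to $-(b+1-d_v)d_v$. Hence the average of $\sum_{e\in H}\wt_{M_i}(e)$ is
\[-\sum_{v\in V}\frac{(b+1-d_v)d_v}{b+1}\ \ge\ -\sum_{v\in S}(b+1-d_v)-\sum_{v\in U}d_v\ \ge\ -3n-b^2.\]
Finally, $(3n+b^2)/(n-1)\le600$ for large $n$. \qed
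\end{proof}

For any matching $N$, let $X(N)$ be the number of nodes of $S$ left unmatched in $N$, and let $Y(N)=\sum_{e\in N\cap H}\wt_M(e)$.

\begin{lemma}
\label{lem:pointwise}
For every matching $N$, we have $\Delta(M,N)\ge X(N)+Y(N)-2\rho(M)$.
\end{lemma}
\begin{proof}
The margin $\Delta(M,N)$ is $\sum_{e\in N}\wt_M(e)$ plus the number of nodes that are matched in $M$ and unmatched in $N$. Let $e\in N\setminus H$, and let $v\in S$ be its endpoint from Lemma~\ref{lem:H}. If $v$ is matched in $M$, then $v$ votes for $M$ because $M\subseteq H$, and so $\wt_M(e)\ge0$. Otherwise $\wt_M(e)\ge-2$, and we charge 2 to $v$. We charge 1 to each node of $S$ that is unmatched in both matchings. Only the $\rho(M)$ unmatched nodes of $S$ are charged, each at most once. \qed
\end{proof}

\subsection{Analysis}

Let $\mu_j$ be the number of matchings of $K_n$ that leave exactly $j$ nodes unmatched, where $j\equiv n\pmod2$. With $k=(n-j)/2$ we have $\mu_j=n!/(j!\,k!\,2^k)$, so
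\begin{equation}
\label{eq:ratio}
\frac{\mu_{j+2}}{\mu_j}\ =\ \frac{n-j}{(j+1)(j+2)}.
\end{equation}

\begin{lemma}
\label{lem:conc}
Let $N$ be a uniformly random matching with $k$ edges in $K_n$. Let $Z(N)=\sum_{e\in N}a_e$, where $0\le a_e\le2$, and suppose $\Ex Z\le\Lambda$. Then for $0<t\le2\Lambda$,
\[\Pr\big[\,|Z-\Ex Z|\ge t\,\big]\ \le\ 2e^{-t^2/(24\Lambda)}.\]
\end{lemma}
\begin{proof}
We may assume $k\ge1$. For an edge $e=uv$, define a matching $N^e$ as follows. Pick a uniformly random edge $xy$ of $N$. Relabel the nodes by a permutation, depending only on $x,y,u,v$, that maps $\{x,y\}$ to $\{u,v\}$ and fixes every node outside $\{u,v,x,y\}$. Given $xy$, the rest of $N$ is a uniform matching with $k-1$ edges on $V\setminus\{x,y\}$. So $N^e$ is distributed as $N$ conditioned on $e\in N$. At most three edges of $N$ touch $\{u,v,x,y\}$, hence $Z(N^e)\le Z(N)+6$.

Let $\lambda=\Ex Z$ and $\psi(\theta)=\Ex[\exp(\theta Z)]$. Then
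\[\psi'(\theta)\ =\ \sum_e a_e\Pr[e\in N]\cdot\Ex\big[\exp(\theta Z(N^e))\big].\]
This is at most $\lambda\exp(6\theta)\psi(\theta)$ when $\theta\ge0$, and at least $\lambda\exp(6\theta)\psi(\theta)$ when $\theta\le0$. Integrating from $0$ gives $\ln\psi(\theta)\le\lambda(\exp(6\theta)-1)/6$ for both signs of $\theta$. For $|\theta|\le1/6$, it follows that $\ln\psi(\theta)\le\lambda\theta+6\Lambda\theta^2$. Markov's inequality with $\theta=\pm t/(12\Lambda)$ proves the lemma. \qed
\end{proof}

We can now prove part~1 of Theorem~\ref{thm:complete}. Let $N$ be uniform in $\cM$, and let $j$ be its number of unmatched nodes. The ratio in~\eqref{eq:ratio} is at least $1.2$ whenever $j\le0.9\sqrt n$. So each value $j<0.8\sqrt n$ has probability at most $1.2^{-\lfloor\sqrt n/20\rfloor}$, and therefore $\Pr[j<0.8\sqrt n]=e^{-\Omega(\sqrt n)}$. From now on, condition on any fixed value $j\ge0.8\sqrt n$.

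\smallskip

\noindent{\em The term $X$.}
The unmatched nodes form a uniformly random set of size $j$. As $|U|\le b$, the probability that at least $j/4$ of them lie in $U$ is at most $2^j(b/n)^{j/4}\le e^{-j}$. So $X(N)\ge3j/4$, except with probability $e^{-\Omega(\sqrt n)}$.

\smallskip

\noindent{\em The term $Y$.}
Let $W=\sum_{e\in H}\wt_M(e)$, and note that $|W|\le2|H|\le bn$. Each edge lies in $N$ with probability $(1-j/n)/(n-1)$. Hence
\[\Ex Y\ =\ \Big(1-\frac jn\Big)\frac{W}{n-1}\ \ge\ \frac{W}{n-1}-\frac{jb}{n-1}\ \ge\ \frac{W}{n-1}-\frac{j}{20}.\]
Write $Y=Y^+-Y^-$ by separating the positive and negative values of $\wt_M$ on $H$. Each of $Y^+,Y^-$ has mean at most $2|H|/(n-1)\le2b$. Apply Lemma~\ref{lem:conc} to both with $\Lambda=2b$ and $t=\sqrt n/8$. We get $Y(N)\ge\Ex Y-\sqrt n/4$, except with probability $e^{-\Omega(\sqrt n)}$.

\smallskip

When both bounds hold, Lemmas~\ref{lem:pointwise} and~\ref{lem:average} give
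\[\Delta(M,N)\ \ge\ \frac{3j}{4}-\frac{j}{20}-\frac{\sqrt n}{4}+\Phi(M)\ \ge\ 0.56\sqrt n-0.5\sqrt n-600\ >\ 0.\]
The error probabilities are uniform in $j$, so $\win(M)\ge1-e^{-\Omega(\sqrt n)}$.

\subsection{A matching lower bound}
\label{sec:lb}

It remains to prove part~2 of Theorem~\ref{thm:complete}. Let $n\ge3$ be odd. The nodes are the integers modulo $n$, and the preference list of $u$ is
\[u+1\ \succ\ u+2\ \succ\ \cdots\ \succ\ u+(n-1).\]
Fix any matching $M$, and let $N$ be a uniformly random {\em maximum} matching.

\begin{new-claim}
\label{cl:mean}
$\Ex[\Delta(M,N)]\le0$.
\end{new-claim}
\begin{proof}
In $N$, a node is unmatched with probability $1/n$, and it has each possible partner with probability $1/n$. So a node that gets its $r$-th choice in $M$ has expected vote $(n+1-2r)/n$. The endpoints of an edge give each other ranks $r$ and $n-r$ for some $r$, so each edge of $M$ contributes $2/n$. Each node unmatched in $M$ contributes $-(n-1)/n$. There are at most $(n-1)/2$ edges and at least one unmatched node. \hfill$\lozenge$
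\end{proof}

\begin{new-claim}
\label{cl:nonzero}
$\Pr[\Delta(M,N)\ne0]\ge1/n^2$.
\end{new-claim}
\begin{proof}
Let $u$ be unmatched in $M$. Match $u$ to $u-1$, whose top choice it is, and delete the old edge at $u-1$, if any. The new matching defeats $M$. By~\eqref{eq:mono}, so does any maximum matching that contains it. Hence if $\Delta(M,N)$ is constant on maximum matchings, then it is never zero and we are done.

Suppose it is not constant. Add a dummy node that is matched to the unmatched node of $N$. Then $N$ is a uniform perfect matching of $K_{n+1}$, and $\Delta(M,N)$ is a sum of fixed values over the edges of $N$. Any two perfect matchings of a complete graph are connected by {\em switches}, which replace two edges $pq,rt$ with $pr,qt$. So there are nodes $p,q,r,t$ for which this switch changes the sum. The matching $N$ contains $pq$ and $rt$ with probability $1/(n(n-2))$. For each such $N$, either $N$ or its switched version has non-zero margin against $M$, and these pairs of matchings are disjoint. \hfill$\lozenge$
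\end{proof}

The margin $\Delta(M,N)$ is an integer between $-n$ and $n$. So Claim~\ref{cl:mean} implies that $\Pr[\Delta(M,N)>0]\le n\Pr[\Delta(M,N)<0]$. By Claim~\ref{cl:nonzero},
\[\Pr[\Delta(M,N)<0]\ \ge\ \frac{1}{(n+1)n^2}\ \ge\ \frac1{2n^3}.\]
Finally,~\eqref{eq:ratio} gives $\mu_j/\mu_1\le n^{(j-1)/2}/j!$ for odd $j$, so $\mu\le\mu_1e^{\sqrt n}$. Thus maximum matchings form at least an $e^{-\sqrt n}$ fraction of all matchings, and $\loss(M)\ge e^{-\sqrt n}/(2n^3)$. This finishes the proof of Theorem~\ref{thm:complete}.

\end{document}
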